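# A short proof that the Sobolev embeddings for $M^{1,p}$ are equivalent to a lower bound for the measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvarado, Górka and Hajłasz proved that, on a uniformly perfect metric measure space, the bound $\mu(B(x,r))\ge\kappa r^s$ is equivalent to each of the Sobolev, Sobolev–Poincaré, exponential and Hölder inequalities for the spaces $M^{1,p}$. We give a short, self-contained proof of the full theorem. All four inequalities follow from one telescoping sum over concentric balls. Each converse follows by testing the inequality on a single function, with no iteration.

## 1. Introduction

### The theorem

Throughout, $(X,d)$ is a metric space with at least two points, and $D=\operatorname{diam}X\in(0,\infty]$. Balls are open and have finite positive radii. The Borel measure $\mu$ is positive and finite on balls. We write $\langle f\rangle_E=\mu(E)^{-1}\int_E f\,d\mu$, and $\sigma B=B(x,\sigma R)$ if $B=B(x,R)$.

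Let $0<p<\infty$. We call $(u,g)$ a *$p$-pair* on an open set $\Omega$ if $u,g\in L^p(\Omega)$ are real-valued, $g\ge0$, and there is a null set $N$ such that
$$|u(x)-u(y)|\le d(x,y)\,(g(x)+g(y))\qquad\text{for } x,y\in\Omega\setminus N. \tag{1}$$
In other words, $u\in M^{1,p}(\Omega)$ and $g$ is a Hajłasz gradient of $u$.

The space $X$ is *uniformly perfect* if there is $\lambda\in(0,1)$ such that $B(x,r)\setminus B(x,\lambda r)\neq\emptyset$ whenever $B(x,r)\ne X$.

Fix $s>0$ and $\sigma>1$. For $p<s$ put $p^*=sp/(s-p)$, so that $s/p^*=s/p-1$.

**Theorem 1** ([1, Theorem 1]). *If $X$ is uniformly perfect, the following are equivalent. In (b)–(d), $B$ ranges over all balls of radius $R\le D$.*

**(a)** *There is $\kappa>0$ such that $\mu(B(x,r))\ge\kappa r^s$ for all $x\in X$ and $r\le D$.*

**(b)** *There are $p\in(0,s)$ and $C>0$ such that every $p$-pair on $\sigma B$ satisfies*
$$\langle|u|^{p^*}\rangle_B^{1/p^*}\le CR^{-s/p}\big(R\|g\|_{L^p(\sigma B)}+\|u\|_{L^p(\sigma B)}\big).$$

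**(c)** *There are $p\in(0,s)$ and $C>0$ such that every $p$-pair on $\sigma B$ satisfies*
$$\inf_{c\in\mathbb R}\langle|u-c|^{p^*}\rangle_B^{1/p^*}\le CR^{1-s/p}\|g\|_{L^p(\sigma B)}.$$

**(d)** *There are $C_1,C_2,\gamma>0$ such that every $s$-pair on $\sigma B$ with $\|g\|_{L^s(\sigma B)}>0$ satisfies*
$$\Big\langle\exp\Big[\Big(\frac{C_1|u-\langle u\rangle_B|}{\|g\|_{L^s(\sigma B)}}\Big)^{\gamma}\Big]\Big\rangle_B\le C_2.$$

**(e)** *There are $p\in(s,\infty)$ and $C>0$ such that every $p$-pair on $X$ satisfies, after $u$ is changed on a null set,*
$$|u(x)-u(y)|\le C\,d(x,y)^{1-s/p}\|g\|_{L^p(X)}\qquad\text{for all }x,y\in X.$$

*Moreover, (a) implies (b), (c) and (e) for every $p$ in the stated ranges, and (d) with $\gamma=1$.*

Conditions (b) and (c) are those of [1], with the factor $\mu(\sigma B)^{1/p}$ cancelled against the averages on the right.

### Previous work

That (a) implies the embeddings is due to Hajłasz [6], [7, Theorem 8.7]. A detailed proof, which adds (b), is in [1, Theorem 6]. It uses the level sets $\{g\le2^k\}$ and joins each point to a fixed level by an inductively built chain of balls, each centred at the point chosen last. The fixed level has to be tuned so that the chain stays in $\sigma B$. The most recent proof I know, by Alvarado, Dughayshim and Hajłasz [2], refines this construction and obtains the Trudinger exponent $\gamma=s/(s-1)$ for $s>1$.

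For the global embedding $M^{1,p}\subset L^q$, the converse was proved by Górka [5] for doubling measures, and by Karak [10] and in [1] without doubling. In [1], the implications from (b), (c) and (d) to (a) each use an infinite sequence of test functions and an iteration adapted from Korobenko, Maldonado and Rios [11]. Cases (c) and (d) also need three lemmas on the radius at which a ball loses half its mass.

Theorem 1 has been extended to Besov and Triebel–Lizorkin spaces [4] and to variable exponents [3]. Martín and Ortiz [13] and Martín [12] prove related equivalences by rearrangement methods. They treat global inequalities for nonatomic measures with $\mu(X)=\infty$, a setting that does not cover Theorem 1.

### What is new

The contribution is the proof, which is simpler in both directions than the proofs known to me. It uses no result from the references.

* **The embeddings** follow from Lemma 2. Its points are chosen independently of one another, in concentric balls that automatically lie in $\sigma B$. There is no inductive construction and no level to tune. All $p>0$ are treated at once.
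* **The implication (b)⇒(a)** follows by testing the constant function.
* **The implications (c)⇒(a) and (d)⇒(a)** follow from one cutoff function (Lemma 3). This replaces both the iteration and the half-mass lemmas.

There is also a small strengthening: we prove (e)⇒(a) without uniform perfectness, which [1] assumes there. That hypothesis is used only for (c)⇒(a) and (d)⇒(a).

Several ingredients have familiar origins. Telescoping over concentric balls is standard for doubling measures [8], where it is done with averages of $u$. We use point values, which require neither doubling nor integrability. Stopping at a scale that depends on the point is Hedberg's device [9]. Selecting a scale at which a measure happens to double is common in non-doubling analysis, for example in [14]. Radii accumulating at a positive number come from [11], and uniform perfectness is also used in [1] to pass to an off-centre ball.

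Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 shows that the same two lemmas give the second main theorem of [1] and the Trudinger exponent of [2].

## 2. The lower bound implies the embeddings

In this section, $\lesssim$ hides constants depending only on $s,p,\sigma$. Put $\delta=\min\{1,\sigma-1\}$.

**Lemma 2.** *Let $B$ be a ball of radius $R$, and suppose that for some $b>0$,*
$$\mu(B(x,r))\ge br^s\qquad\text{for }x\in B,\ r\le\delta R. \tag{2}$$
*Let $(u,g)$ be a $p$-pair on $\sigma B$ with null set $N$. Let $A>0$ satisfy $\|g\|_{L^p(\sigma B)}\le A$, and put $G=(bR^s)^{-1/p}A$. Then there are $c\in\mathbb R$ and a measurable function $n:B\to\{0,1,2,\dots\}$ such that*
$$|c|^p\le3\langle|u|^p\rangle_{\sigma B},\qquad\langle2^{sn}\rangle_B\lesssim1, \tag{3}$$
$$|u(x)-c|\lesssim RG\sum_{j=0}^{n(x)}2^{j(s/p-1)}\qquad\text{for all }x\in B\setminus N. \tag{4}$$

*Proof.* By (2), $\mu(\sigma B)\ge\mu(B)\ge b(\delta R)^s$. So the averages of $g^p$ over $B$ and over $\sigma B$ are at most $\delta^{-s}G^p$.

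By Chebyshev's inequality, each of $g^p$ and $|u|^p$ exceeds three times its average over $\sigma B$ on at most a third of $\sigma B$. Choose $y_0\in\sigma B\setminus N$ where neither does, and put $c=u(y_0)$.

Let $n(x)$ be the least integer $n\ge0$ with $g(x)^p\le2^{sn}G^p$. Then $2^{sn}\le1+2^sg^p/G^p$, and (3) follows.

Fix $x\in B\setminus N$ and write $n=n(x)$. For $j\ge1$, the ball $B_j=B(x,2^{-j}\delta R)$ lies in $\sigma B$. For $1\le j\le n$, choose $y_j\in B_j\setminus N$ at which $g^p$ is at most its average. By (2),
$$g(y_j)^p\le\langle g^p\rangle_{B_j}\le\delta^{-s}2^{js}G^p.$$
Put $y_{n+1}=x$. Then
$$d(x,y_j)\lesssim2^{-j}R\quad\text{and}\quad g(y_j)\lesssim2^{js/p}G\qquad\text{for }0\le j\le n+1.$$
By (1), $|u(y_{j+1})-u(y_j)|\lesssim RG\,2^{j(s/p-1)}$ for $0\le j\le n$. Summing gives (4). ∎

Now assume (a). If $g=0$ a.e., then $u$ is a.e. constant and the claims are immediate. Otherwise apply Lemma 2 with $b=\kappa$ and $A=\|g\|_{L^p(\sigma B)}$, so that
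$$RG=\kappa^{-1/p}R^{1-s/p}A.$$
The three cases correspond to the three behaviours of the geometric sum in (4).

**Case $p<s$: (b) and (c).** The sum is $\lesssim2^{sn/p^*}$. By (3),
$$\langle|u-c|^{p^*}\rangle_B^{1/p^*}\lesssim RG,\qquad\text{and hence}\qquad\langle|u|^{p^*}\rangle_B^{1/p^*}\lesssim RG+\langle|u|^p\rangle_{\sigma B}^{1/p}. \tag{5}$$
The first inequality is (c). The second gives (b), because $\mu(\sigma B)\ge\kappa R^s$.

**Case $p=s$: (d).** The sum equals $n+1$, and $\langle n+1\rangle_B\lesssim1$ by (3). So $u$ is integrable on $B$ and $|\langle u\rangle_B-c|\lesssim RG$. Therefore $|u-\langle u\rangle_B|\lesssim RG\,(n+1)$ on $B\setminus N$. For a sufficiently small $\varepsilon=\varepsilon(s,\sigma)>0$, this gives
$$\Big\langle\exp\frac{\varepsilon|u-\langle u\rangle_B|}{RG}\Big\rangle_B\le\langle2^{s(n+1)}\rangle_B\lesssim1.$$
Since $RG=\kappa^{-1/s}A$, this is (d) with $\gamma=1$.

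**Case $p>s$: (e).** The sum is bounded, so in the setting of Lemma 2,
$$|u(x)-u(y)|\lesssim b^{-1/p}R^{1-s/p}A\qquad\text{for }x,y\in B\setminus N. \tag{6}$$
Take a $p$-pair on $X$ and distinct points $x,y\in X\setminus N$. Apply (6) to $B=B(x,2d(x,y))$, with $3/2$ in place of $\sigma$ and with $A=\|g\|_{L^p(X)}$. Here $\delta R=d(x,y)\le D$, so (2) holds with $b=\kappa$. This proves the inequality in (e) on $X\setminus N$. That set is dense, because balls have positive measure. So $u|_{X\setminus N}$ extends to $X$ with the same Hölder bound.

## 3. Each embedding implies the lower bound

Fix $B=B(x,r)$ with $r\le D$, and put $m=\mu(B)/r^s$. We must show that $m\gtrsim1$. Implicit constants may now depend also on $\lambda$ and on the constants in the assumed inequality, but not on $x$ or $r$.

We use one immediate fact. If $u$ is $L$-Lipschitz on $X$ and vanishes outside a ball $B'$, then $(u,L\mathbf 1_{B'})$ is a $p$-pair on $X$ for every $p$.

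**(b)⇒(a).** Apply (b) on $B(x,r/\sigma)$ with $u=1$ and $g=0$. This gives $1\le C\sigma^{s/p}m^{1/p}$.

**(e)⇒(a).** If $B=X$, then $D<\infty$ and $m\ge\mu(X)/D^s$, a fixed positive number. Otherwise take $u=\operatorname{dist}(\cdot,X\setminus B)$ and $g=\mathbf 1_B$. Since $u$ is continuous, it equals its Hölder representative. Thus
$$u(x)\le C\,d(x,y)^{1-s/p}\mu(B)^{1/p}\qquad\text{for all }y\notin B.$$
Taking the infimum over $y$ gives $u(x)^{s/p}\le C\mu(B)^{1/p}$. Since $u(x)\ge r$, we obtain $m\ge C^{-p}$.

For (c) and (d) we need a function that is far from every constant.

**Lemma 3.** *Let $X$ be uniformly perfect and let $B=B(x,r)$ with $r\le D$. There are $t\in(0,1/2]$ and functions $u,g$ vanishing outside $B$, with $0\le u\le rg$, such that for every $p>0$ and $c\in\mathbb R$, $(u,g)$ is a $p$-pair on $X$ and*
$$\mu\big(B\cap\{|u-c|\ge\tfrac12\}\big)\ge t^{2s}\mu(B), \tag{7}$$
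$$0<\|g\|_{L^p(X)}\le\frac{12}{\lambda tr}\big((2t)^{2s}\mu(B)\big)^{1/p}. \tag{8}$$

*Proof.* The ball $B(x,r/3)$ has diameter at most $2r/3<D$, so it is not all of $X$. Hence there is a point $y$ with
$$\lambda r/3\le d(x,y)<r/3. \tag{9}$$
Put $\rho=\lambda r/12$. The balls $B(x,2\rho)$ and $B(y,2\rho)$ are disjoint subsets of $B$. Name them $B(z,2\rho)$ and $H$, in such a way that $\mu(B(z,2\rho))\le\mu(H)$.

For $0\le\tau\le1$, let $E_\tau=B(z,(1+\tau)\rho)$. Let $t$ be the largest of the numbers $\frac12,\frac14,\frac18,\dots$ for which
$$\mu(E_t)\ge t^{2s}\mu(B).$$
Such a number exists because $\mu(E_\tau)\ge\mu(E_0)>0$ for all $\tau$. Moreover,
$$\mu(E_{2t})\le(2t)^{2s}\mu(B).$$
This holds by maximality if $t<1/2$, and because $E_1\subset B$ if $t=1/2$.

Define
$$u=\min\Big\{1,\frac{\big((1+2t)\rho-d(z,\cdot)\big)_+}{t\rho}\Big\},\qquad g=\frac{\mathbf 1_{E_{2t}}}{t\rho}.$$
The function $u$ is $(t\rho)^{-1}$-Lipschitz and vanishes outside $E_{2t}$. So $(u,g)$ is a $p$-pair, $0\le u\le rg$, and (8) holds.

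Finally, $u=1$ on $E_t$ and $u=0$ on $H$. For any $c$, we therefore have $|u-c|\ge1/2$ on all of $E_t$ or on all of $H$. Since $\mu(H)\ge\mu(E_t)\ge t^{2s}\mu(B)$, this proves (7). ∎

**(c)⇒(a).** Apply (c) on $B$ to this pair. By (7) and (8),
$$t^{2s/p^*}\lesssim t^{2s/p-1}m^{1/p}.$$
Since $2s/p^*=2s/p-2$, this says that $1\lesssim t\,m^{1/p}\le m^{1/p}$.

**(d)⇒(a).** Apply (d) on $B$ to the same pair. By (8), $\|g\|_{L^s(\sigma B)}\lesssim t\,m^{1/s}$. Use (7) with $c=\langle u\rangle_B$, together with the inequality $\exp(\tau^\gamma)\gtrsim\tau^{2s}$ for $\tau\ge0$. This gives
$$C_2\gtrsim t^{2s}\,\big(t\,m^{1/s}\big)^{-2s}=m^{-2}.$$

The proof of Theorem 1 is complete. ∎

## 4. Two further consequences

Nothing in this section is needed for Theorem 1.

### 4.1. The doubling version

**Theorem 4** ([1, Theorem 4]). *If $X$ is uniformly perfect, the following are equivalent. Here $B_0$ denotes a ball of radius $R$.*

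**(a′)** *There is $\kappa>0$ such that $\mu(B(x,r))\ge\kappa(r/R)^s\mu(B_0)$ whenever $B(x,r)\subset B_0$ and $r\le R$.*

**(b′)** *There are $p\in(0,s)$ and $C>0$ such that, for all $B_0$ and all $p$-pairs on $\sigma B_0$,*
$$\langle|u|^{p^*}\rangle_{B_0}^{1/p^*}\le CR\langle g^p\rangle_{\sigma B_0}^{1/p}+C\langle|u|^p\rangle_{\sigma B_0}^{1/p}.$$

**(c′)** *There are $p\in(0,s)$ and $C>0$ such that, for all $B_0$ and all $p$-pairs on $\sigma B_0$,*
$$\inf_{c\in\mathbb R}\langle|u-c|^{p^*}\rangle_{B_0}^{1/p^*}\le CR\langle g^p\rangle_{\sigma B_0}^{1/p}.$$

**(d′)** *There are $p\in(s,\infty)$ and $C>0$ such that, for all $B_0$ with $R\le D$ and all $p$-pairs on $X$, after $u$ is changed on a null set,*
$$|u(x)-u(y)|\le C\,d(x,y)^{1-s/p}R^{s/p}\langle g^p\rangle_{\sigma B_0}^{1/p}\qquad\text{for }x,y\in B_0.$$

*Proof.* Assume (a′) and put $b=\kappa\mu(\sigma B_0)(\sigma R)^{-s}$. Every ball contained in $\sigma B_0$ with radius $r\le R$ has measure at least $br^s$. We may assume that $A=\|g\|_{L^p(\sigma B_0)}>0$. Lemma 2 then applies to $B_0$ with
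$$G=(\sigma^s/\kappa)^{1/p}\langle g^p\rangle_{\sigma B_0}^{1/p}.$$
So (5) gives (b′) and (c′) for every $p<s$.

Now let $p>s$, and let $x,y\in B_0\setminus N$ be distinct. If $3d(x,y)\ge\delta R$, apply (6) to $B_0$. Otherwise $B(x,3d(x,y))\subset\sigma B_0$, and we apply (6) to $B(x,2d(x,y))$ with $3/2$ in place of $\sigma$. In both cases
$$|u(x)-u(y)|\lesssim b^{-1/p}d(x,y)^{1-s/p}A=d(x,y)^{1-s/p}R^{s/p}G.$$
Extending by continuity gives (d′), in fact for all $R$ and all $p$-pairs on $\sigma B_0$.

For the converses, let $B=B(x,r)\subset B_0$ with $r\le R$, and put $\theta=\mu(B)/\mu(B_0)$. If $r>D$ then $\theta=1$, so assume $r\le D$.

Apply (b′) or (c′) on $B_0$ to the pair that Lemma 3 gives for $B$. Since $0\le u\le Rg$, either inequality yields
$$(t^{2s}\theta)^{1/p^*}\lesssim\frac R{tr}\,(t^{2s}\theta)^{1/p}.$$
Hence $r/R\lesssim t\,\theta^{1/s}\le\theta^{1/s}$, which is (a′).

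Finally, assume (d′). Take $y$ as in (9), and let $u=(d(x,y)-d(x,\cdot))_+$ and $g=\mathbf 1_B$. If $R\le D$, then (d′) gives $d(x,y)^{s/p}\le CR^{s/p}\theta^{1/p}$, so $\theta\gtrsim(r/R)^s$. If $R>D$, then $B_0=X=\sigma B(x,D)$. In that case (d′) on $B(x,D)$ gives $\theta\gtrsim(r/D)^s\ge(r/R)^s$. ∎

### 4.2. The Trudinger exponent

Alvarado, Dughayshim and Hajłasz [2] proved that, for $s>1$, (a) implies (d) with $\gamma=s/(s-1)$. Their idea is to bound the increments in $\ell^s$ and apply Hölder's inequality. It fits directly into Lemma 2.

Let $p=s>1$. In the proof of Lemma 2, put $a_0=0$ and $a_j=\inf_{B_j\setminus N}g$ for $j\ge1$. For $1\le j\le n$, choose $y_j\in B_j\setminus N$ so that $g(y_j)\le a_j+G$.

The balls $B_j$ are nested, so the sequence $(a_j)$ is nondecreasing and
$$g^s\ge\sum_{j\ge1}(a_j^s-a_{j-1}^s)\mathbf 1_{B_j}\qquad\text{on }\sigma B\setminus N.$$
Integrate, use (2), and rearrange the nonnegative series:
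$$\delta^{-s}G^s\ge\sum_{j\ge1}(a_j^s-a_{j-1}^s)2^{-js}=(1-2^{-s})\sum_{j\ge1}(2^{-j}a_j)^s.$$
Together with the bounds for $g(y_0)$ and $g(y_{n+1})$, this gives $\sum_{j=0}^{n+1}(2^{-j}g(y_j))^s\lesssim G^s$. By (1) and Hölder's inequality,
$$|u(x)-c|\lesssim R\sum_{j=0}^{n+1}2^{-j}g(y_j)\lesssim RG\,(n+1)^{1-1/s}.$$
As in Section 2, $|\langle u\rangle_B-c|\lesssim RG$. Therefore
$$\Big(\frac{|u-\langle u\rangle_B|}{RG}\Big)^{s/(s-1)}\lesssim n+1\qquad\text{on }B\setminus N.$$
Multiplying by a small constant, exponentiating and using (3) gives (d) with $\gamma=s/(s-1)$.
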